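\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Uniform LSI from the grand canonical to the canonical ensemble]{Uniform LSI passes from the grand canonical to the canonical ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a logarithmic Sobolev inequality (LSI) passes from the grand canonical to the canonical ensemble of a system of unbounded, continuous spins. We only assume that the Hessian of the Hamiltonian has a lower bound, of any size, and that the grand canonical LSI is uniform in the field conjugate to the conserved quantity. The resulting constant depends neither on the system size nor on the value of that quantity. On the one-dimensional lattice we obtain a uniform LSI for the canonical ensemble with arbitrarily strong, infinite-range pair interaction satisfying $\sum_r rJ(r)<\infty$. Super-quadratic potentials, non-quadratic interaction and vector-valued spins are allowed. This extends a theorem of Kwon and Menz and answers several of their questions. In every dimension we obtain a uniform LSI for the canonical lattice $\varphi^4$ model throughout the high-temperature phase. The main ingredients are Gaussian smoothing, the Pr\'ekopa--Leindler inequality and a randomized Lagrange multiplier.
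\end{abstract}

\maketitle

\section*{Introduction}

This article deals with systems of unbounded, continuous spins that obey a conservation law. A configuration is a vector $x\in\R^d$ with energy $H(x)$. The example to keep in mind has $N$ sites, each carrying a spin $x_i\in\R^n$, so that $d=nN$. The conserved quantity is a linear map $P:\R^d\to\R^k$, typically the mean spin $Px=\frac1N\sum_i x_i$.

Two measures are attached to these data. The grand canonical ensemble (gce) with field $\sigma\in\R^k$ is
\[
\mu^\sigma(dx)=\frac1Z\exp\big(\sigma\cdot Px-H(x)\big)\,dx .
\]
The canonical ensemble (ce) $\mu_m$ is the gce conditioned on $Px=m$. It does not depend on $\sigma$.

The logarithmic Sobolev inequality (LSI) of Gross~\cite{Gro75} governs the entropy decay of the associated diffusions. For the gce there is a well-developed theory of when it holds uniformly in the system size (see e.g.~\cite{Zeg96,Yos01,OR07,MN14,HM16,BD24}). The ce is harder, because the constraint couples all spins. For lattice gases, a uniform LSI for the ce follows from a mixing condition on the gce in any dimension~\cite{LY93,Yau96,CMR02}. For unbounded spins the problem was solved without interaction in~\cite{LPY02,Cha03,GOVW09,MO13}, and for weak interaction in~\cite{Men11,BM13}. Renormalization methods cover particular further models, such as the sine-Gordon model~\cite{BB21} and Ising models on random regular graphs~\cite{BBD23}.

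For unbounded spins with strong interaction, the best result known to us is due to Kwon and Menz~\cite{KM}. They prove a uniform LSI for the ce on the one-dimensional lattice, for real spins, perturbed quadratic single-site potentials and quadratic interaction of finite range. They ask whether one can treat interaction decaying like $|i-j|^{-2-\varepsilon}$, super-quadratic potentials, more general interaction, and vector-valued spins.

Our main result (Theorem~\ref{t_main}) makes no reference to a lattice. It states that if $\Hess H\ge-K$ and every $\mu^\sigma$ satisfies LSI$(\varrho)$, then every $\mu_m$ satisfies a LSI whose constant depends only on $K$, $\varrho$ and the number $k$ of constraints. The closest earlier statement is the transference principle of Barthe and Milman~\cite{BM13}. It requires $\varrho$ to exceed a multiple of $K$, as well as a bound on a density ratio that has to be checked for each model. Theorem~\ref{t_main} needs neither.

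We give two applications.
\begin{itemize}
\item On the one-dimensional lattice the ce satisfies a uniform LSI for all pair interactions obeying Ruelle's condition $\sum_r rJ(r)<\infty$ \cite{Rue68}, under a convexity condition at infinity (Theorem~\ref{t_1d}). This contains the main theorem of~\cite{KM} and gives positive answers to the four questions above. The grand canonical input is proved here too. Previously it was available for real spins and quadratic interaction with decay of order $2+\varepsilon$~\cite{MN14}.
\item In any dimension, the ce of the lattice $\varphi^4$ model satisfies a uniform LSI up to the critical point, in an arbitrary external field (Corollary~\ref{c_phi4}). This is the canonical counterpart of a theorem of Bauerschmidt and Dagallier~\cite{BD24}.
\end{itemize}

The following points remain open.
\begin{itemize}
\item The potentials of~\cite{MO13,MN14} are $C^1$-bounded perturbations of convex functions. We cover them only when they are $C^2$ with second derivative bounded below. Theorem~\ref{t_main} itself is false without a lower bound on the Hessian.
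\item Our constant is exponentially small in $k$, which is optimal. In terms of $\kappa=K/\varrho$ we prove $e^{-C\kappa\ln\kappa}$ and show that one cannot do better than $e^{-c\sqrt\kappa}$. We do not know the true rate.
\end{itemize}

Section~\ref{s_setting} contains the setting and the results, and Section~\ref{s_aux} some auxiliary lemmas. In Section~\ref{s_main} we reduce Theorem~\ref{t_main} to three propositions, which are proved in Sections~\ref{s_defective}, \ref{s_tight} and~\ref{s_back}. The applications are derived in Section~\ref{s_applications} and the examples in Section~\ref{s_examples}. The known criteria that we use are stated in Appendix~\ref{s_appendix}.

\section*{Conventions and Notation}

\begin{itemize}
\item $C$ and $c$ are positive numerical constants whose value may change at each occurrence. $Z$ is a normalization constant, and $[N]=\{1,\dots,N\}$.
\item $\|\cdot\|$ is the operator norm. For a symmetric matrix $A$, the inequality $A\ge a$ means $A\ge a\,\mathrm{Id}$.
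\item $\Ent_\mu f=\int f\ln f\,d\mu-\int f\,d\mu\,\ln\int f\,d\mu$. If $\nu=f\mu$ is a probability measure, then $\Ent(\nu|\mu)=\Ent_\mu f$ and $I(\nu|\mu)=\int|\nabla\ln f|^2d\nu$.
\item A \emph{test function} is smooth, positive and constant outside a compact set. By standard approximation it suffices to check a LSI, defective or not, on test functions.
\item A measure and its Lebesgue density are denoted by the same letter.
\end{itemize}

\section{Setting and main results}\label{s_setting}

Let $H\in C^2(\R^d)$, and let $P:\R^d\to\R^k$ be linear and onto, with $1\le k<d$.

\begin{definition}
For $\sigma,m\in\R^k$, the gce and the ce are the probability measures
\[
\mu^\sigma(dx)=\frac1Z e^{\sigma\cdot Px-H(x)}dx,\qquad
\mu_m(dx)=\frac1Z\mathbf 1_{\{Px=m\}}e^{-H(x)}\mathcal L^{d-k}(dx),
\]
where $\mathcal L^{d-k}$ is the Hausdorff measure. The affine space $\{Px=m\}$ carries the Euclidean structure of $\R^d$.
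\end{definition}

\begin{definition}
A probability measure $\mu$ on a Euclidean space satisfies LSI$(\varrho)$ if
\[
\Ent_\mu f\le\frac1{2\varrho}\int\frac{|\nabla f|^2}{f}\,d\mu
\]
for all nonnegative, locally Lipschitz $f\in L^1(\mu)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{t_main}
Let $K\ge0$ and $\varrho>0$. Assume that
\begin{itemize}
\item $\Hess H\ge-K$ on $\R^d$;
\item for every $\sigma\in\R^k$ the gce $\mu^\sigma$ is well defined and satisfies LSI$(\varrho)$.
\end{itemize}
Set $\kappa=\max\{1,K/\varrho\}$. Then for every $m\in\R^k$ the ce $\mu_m$ is well defined and satisfies LSI$(\varrho')$ with
\[
\varrho'=\varrho\,\exp\big(-C\kappa(k+\ln\kappa)\big),
\]
where $C$ is a numerical constant.
\end{theorem}

The dependence on $k$ and on $K$ cannot be removed.

\begin{proposition}\label{p_examples}
There are Hamiltonians satisfying the assumptions of Theorem~\ref{t_main} with the following properties.
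\begin{itemize}
\item[(a)] $k$ is arbitrary, $K=1$, $\varrho=e^{-4}$, and the LSI constant of $\mu_0$ is at most $Ce^{-ck}$.
\item[(b)] $K$ is arbitrarily large, $k=1$, $\varrho=\frac1{16}$, and the LSI constant of $\mu_0$ is at most $Ce^{-c\sqrt K}$.
\end{itemize}
\end{proposition}

Theorem~\ref{t_main} can be combined with any criterion for the gce that is uniform in $\sigma$. One such criterion (Theorem~\ref{a_localization}) gives a statement that involves only the spin-spin correlations of the gce.

\begin{corollary}\label{c_cov}
Assume that $\Hess H\ge-K$ with $K\ge0$, and that for all $t\ge0$ and $h\in\R^d$ the probability measure
\begin{equation}\label{e_muth}
\mu_{t,h}(dx)=\frac1Z\exp\Big(h\cdot x-\frac t2|x|^2-H(x)\Big)dx
\end{equation}
is well defined and has covariance matrix at most $\chi$. Then every $\mu_m$ satisfies a LSI with a constant that depends only on $K$, $\chi$ and $k$.
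\end{corollary}

We turn to the one-dimensional lattice. Let $x_i\in\R^n$ for $i\in[N]$, and let
\begin{equation}\label{e_H1d}
H(x)=\sum_{i=1}^N\psi_i(x_i)+\sum_{1\le i<j\le N}W_{ij}(x_i,x_j)
\end{equation}
with $\psi_i$ and $W_{ij}$ of class $C^2$. We write $\nabla_i$ for the gradient in $x_i$ and make three assumptions.
\begin{itemize}
\item[(H1)] There are numbers $J_{ij}=J_{ji}$ and a function $J$ such that, for $i\ne j$,
\[
\|\nabla_i\nabla_jH\|\le J_{ij}\le J(|i-j|),\qquad J_*:=\sum_{r\ge1}rJ(r)<\infty .
\]
\item[(H2)] There is $K_0\ge0$ such that $\nabla_i\nabla_iH\ge-K_0$ for all $i$.
\item[(H3)] There are $\delta>0$ and $b_0\ge0$ such that, whenever $x$ and $x'$ differ only at site $i$,
\[
\big(\nabla_iH(x)-\nabla_iH(x')\big)\cdot(x_i-x_i')\ge\Big(\delta+\sum_{j\ne i}J_{ij}\Big)|x_i-x_i'|^2-b_0 .
\]
\end{itemize}
These assumptions are unaffected by adding a linear term to $H$. So arbitrary inhomogeneous external fields are included.

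\begin{theorem}\label{t_1d}
Let $H$ be given by~\eqref{e_H1d} and satisfy (H1)--(H3). Then $\mu^\sigma$ and $\mu_m$ satisfy a LSI with a constant that depends only on $n,k,J,K_0,\delta$ and $b_0$. In particular, the constant is uniform in $N$, $P$, $\sigma$, $m$ and the external field.
\end{theorem}

\begin{remark}[Examples]
(i) The model of~\cite{KM} has $n=1$, $\psi_i(z)=\frac12z^2+\psi_b(z)+s_iz$ and $W_{ij}=M_{ij}x_ix_j$. There $\psi_b,\psi_b',\psi_b''$ are bounded, $M$ has finite range and $\sum_{j\ne i}|M_{ij}|\le1-\delta_0$. Assumptions (H1)--(H3) hold with $J_{ij}=|M_{ij}|$, $\delta=\delta_0/2$ and $b_0=2|\psi_b'|_\infty^2/\delta_0$. They continue to hold if finite range is replaced by $|M_{ij}|\le A|i-j|^{-2-\varepsilon}$.

(ii) Let $\psi_i(z)=\psi(z)+s_i\cdot z$, where the smallest eigenvalue of $\Hess\psi(z)$ tends to $+\infty$ as $|z|\to\infty$. An example is $\psi(z)=|z|^4-a|z|^2$ on $\R^n$. Let $\|\Hess W_{ij}\|\le J(|i-j|)$ with $J_*<\infty$. Then (H2) and (H3) hold however large $J_*$ is. Indeed, $\Hess\psi$ exceeds any prescribed constant outside a ball, and the part of a segment inside that ball has bounded length.

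(iii) Condition (H1) just excludes $J(r)=r^{-2}$, for which the Ising chain has a phase transition~\cite{FS82}.
\end{remark}

Our second application is the $\varphi^4$ model on an arbitrary finite set $\Lambda$:
\begin{equation}\label{e_phi4}
H(x)=\frac12x\cdot Ax+\sum_{i\in\Lambda}\Big(\frac g4x_i^4+\frac a2x_i^2+s_ix_i\Big),\qquad x\in\R^\Lambda .
\end{equation}
Here $g>0$, $a\in\R$, and $A$ is positive semidefinite with nonpositive off-diagonal entries. The susceptibility is $\chi_\Lambda=\max_i\sum_j\E[X_iX_j]$, where the expectation is taken in the gce with $s=0$ and $\sigma=0$.

\begin{corollary}\label{c_phi4}
The ce of~\eqref{e_phi4} satisfies a LSI with a constant that depends only on $a$, $k$ and an upper bound for $\chi_\Lambda$. In particular, let $\Lambda$ range over the discrete tori of a fixed dimension, with $A=-\Delta$. Then the LSI is uniform in $\Lambda$, $s$ and $m$ for every
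\[
a>a_c(g):=\inf\{a:\sup\nolimits_\Lambda\chi_\Lambda<\infty\}.
\]
\end{corollary}

\begin{remark}[Kawasaki dynamics]
Let $P$ be the mean spin on a box or torus of side length $L$. The discrete Poincar\'e inequality gives $|v|^2\le\frac{L^2}4\sum_{i\sim j}|v_i-v_j|^2$ whenever $\sum_iv_i=0$. So Theorem~\ref{t_1d} and Corollary~\ref{c_phi4} yield a LSI for the Kawasaki Dirichlet form with the diffusive scaling $L^{-2}$.
\end{remark}

Let us describe the idea behind Theorem~\ref{t_main}. The arguments of~\cite{GOVW09,Men11,KM} work with block decompositions and a local Cram\'er theorem. We use neither. Our motivation is the rule of Lagrange multipliers. If a point is nearly critical for $H$ on $\{Px=m\}$, then it is nearly critical for $H-\sigma\cdot Px$ on $\R^d$, for a $\sigma$ that depends on the point. Similarly, we cut a measure on $\{Px=m\}$ into pieces indexed by $\sigma$, and apply the LSI of $\mu^\sigma$ to the piece with index $\sigma$.

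To make $\mu_m$ and $\mu^\sigma$ comparable, we first convolve both with a Gaussian. This smoothing, and the resulting decomposition into uniformly log-concave measures, are borrowed from~\cite{Eld13,BB19,BB21,CE22}. The cutting has a dimension-free cost and produces a defective LSI. We then remove the defect by proving a Poincar\'e inequality, a scheme that is classical in perturbation theory~\cite{Rot85,AS94}. As in~\cite{BM13}, this last step uses moments of a density ratio together with a lower curvature bound.

\section{Auxiliary Lemmas}\label{s_aux}

The first lemma is a known bound on the entropy of a log-concave density (see e.g.~\cite{BoMa11}).

\begin{lemma}\label{l_convex}
Let $g:\R^k\to[0,\infty)$ be convex with $\min g=0$ and $e^{-g}$ integrable. Then the probability measure $\pi\propto e^{-g}$ satisfies $\int g\,d\pi\le k$.
\end{lemma}

\begin{proof}
We may assume $g(0)=0$. For $0<t<1$ we have $g(ty)\le tg(y)$, hence $\int e^{-tg}\le t^{-k}\int e^{-g}$. By Jensen's inequality,
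\[
(1-t)\int g\,d\pi\le\ln\int e^{(1-t)g}d\pi\le k\ln\frac1t .
\]
Divide by $1-t$ and let $t\uparrow1$.
\end{proof}

The next lemma controls the barycenters of the sections of a uniformly log-concave measure. We write $x=(z,y)\in\R^{d-k}\times\R^k$.

\begin{lemma}\label{l_bary}
Let $U\in C^2(\R^d)$ with $\Hess U\ge1$, and set
\[
F(y)=\int e^{-U(z,y)}dz,\qquad b(y)=\frac1{F(y)}\int(z,y)\,e^{-U(z,y)}dz .
\]
Let $\bar b$ be the barycenter of the probability measure proportional to $e^{-U}$. Then $\ln F$ is strictly concave and has a unique maximizer $y_*$. Moreover,
\begin{equation}\label{e_bary}
|b(y)-b(y_*)|^2\le4\ln\frac{F(y_*)}{F(y)}\quad\text{for all }y,\qquad |\bar b-b(y_*)|^2\le4k .
\end{equation}
\end{lemma}

\begin{proof}
Let $x=(z,y)$, $x'=(z',y')$ and $h\in\R^d$. We have $U(x)+U(x')\ge2U(\frac{x+x'}2)+\frac14|x-x'|^2$ and $h\cdot(x-x')-\frac14|x-x'|^2\le|h|^2$. Therefore
\[
e^{h\cdot x-U(x)}\,e^{-h\cdot x'-U(x')}\le e^{|h|^2}e^{-2U(\frac{x+x'}2)} .
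\]
Apply the Pr\'ekopa--Leindler inequality in $z,z'$, and then Jensen's inequality to each factor on the left. This gives
\[
F(y)F(y')\,e^{h\cdot(b(y)-b(y'))}\le e^{|h|^2}F\Big(\frac{y+y'}2\Big)^2 .
\]
The choice $h=\frac12(b(y)-b(y'))$ yields
\[
\frac14|y-y'|^2\le\frac14|b(y)-b(y')|^2\le2\ln F\Big(\frac{y+y'}2\Big)-\ln F(y)-\ln F(y').
\]
Since $F$ is continuous, $\ln F$ is uniformly concave and has a unique maximizer. Taking $y'=y_*$ and bounding $F(\frac{y+y_*}{2})$ by $F(y_*)$ gives the first estimate in~\eqref{e_bary}. For the second, put $g=\ln(F(y_*)/F)$ and $\pi\propto e^{-g}$. Then $\bar b=\int b\,d\pi$, so $|\bar b-b(y_*)|^2\le4\int g\,d\pi\le4k$ by Lemma~\ref{l_convex}.
\end{proof}

The last two lemmas are standard.

\begin{lemma}\label{l_cov}
Let $\eta$ be a probability measure on $\R^d$ with barycenter $b$, such that $\ln\int e^{h\cdot(x-b)}d\eta\le\frac\chi2|h|^2$ for all $h$. Then every bounded $f>0$ satisfies
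\[
|\cov_\eta(f,x)|^2\le2\chi\int f\,d\eta\ \Ent_\eta f .
\]
\end{lemma}

\begin{proof}
Normalize $\int f\,d\eta=1$. The entropy inequality~\eqref{e_entineq} gives $h\cdot\cov_\eta(f,x)\le\Ent_\eta f+\frac\chi2|h|^2$. Take $h=\cov_\eta(f,x)/\chi$.
\end{proof}

\begin{lemma}\label{l_L4}
Suppose that $\var_pu\le C_P\int|\nabla u|^2dp$ for all bounded Lipschitz $u$. Then all such $u$ satisfy
\[
\Big\|u-\int u\,dp\Big\|_{L^4(p)}^2\le5C_P\|\nabla u\|_{L^4(p)}^2 .
\]
\end{lemma}

\begin{proof}
Let $\int u\,dp=0$, and put $X=\|u\|_{L^4(p)}^2$ and $Y=C_P\|\nabla u\|^2_{L^4(p)}$. Then $X^2=\var_p(u^2)+(\var_pu)^2\le4XY+Y^2$. Hence $X\le5Y$.
\end{proof}

\section{Proof of Theorem~\ref{t_main}}\label{s_main}

We begin with some normalizations. After a translation we may assume $m=0$. Choose orthonormal coordinates $x=(z,y)\in\R^{d-k}\times\R^k$ with $\ker P=\{y=0\}$. The functions $\sigma\cdot Px$ are exactly the linear functions of $y$, so we may assume $Px=y$. Finally, replace $K$ by $\max\{K,\varrho\}$ and dilate space by the factor $\sqrt K$. This reduces the problem to the case
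\begin{equation}\label{e_normal}
\Hess H\ge-1,\qquad \mu^\sigma\text{ satisfies LSI}(1/\kappa)\text{ for all }\sigma,\qquad\kappa\ge1 .
\end{equation}
We assume~\eqref{e_normal} until the end of Section~\ref{s_back}.

Let $\gamma(d\theta)=\pi^{-d/2}e^{-|\theta|^2}d\theta$, and let $p_\sigma=\mu^\sigma*\gamma$. The measure $\gamma$ satisfies LSI$(2)$. By Theorem~\ref{a_basic}, $p_\sigma$ satisfies LSI$(\frac1{2\kappa})$. Consequently, for probability measures $\nu$ and $L$-Lipschitz functions $u$ with $\int u\,dp_\sigma=0$,
\begin{equation}\label{e_psigma}
\Ent(\nu|p_\sigma)\le\kappa I(\nu|p_\sigma),\qquad\ln\int e^u\,dp_\sigma\le\kappa L^2,\qquad p_\sigma(u\ge r)\le e^{-r^2/(4\kappa L^2)}\quad(r\ge0).
\end{equation}

For $\theta\in\R^d$ let $U_\theta(x)=H(x)+|x|^2-2\theta\cdot x$. Then $\Hess U_\theta\ge1$. Define $F(\theta,y)$ and $b(\theta,y)$ as in Lemma~\ref{l_bary} with $U=U_\theta$, and set
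\[
Z_\sigma(\theta)=\int e^{\sigma\cdot y}F(\theta,y)\,dy,\qquad M_\sigma(\theta)=\max_ye^{\sigma\cdot y}F(\theta,y).
\]
Then $p_\sigma(\theta)\propto e^{-|\theta|^2}Z_\sigma(\theta)$. The two central objects of the proof are
\[
D_\sigma(\theta)=\ln\frac{M_\sigma(\theta)}{F(\theta,0)}\ge0,\qquad
\ell_\sigma(\theta)=\ln\frac{M_\sigma(\theta)}{Z_\sigma(\theta)}-\int\ln\frac{M_\sigma}{Z_\sigma}\,dp_\sigma .
\]
The integral is finite because the integrand is Lipschitz, as the next lemma shows.

\begin{lemma}\label{l_repr}
The following statements hold.
\begin{itemize}
\item[(i)] $D_\sigma$ and $\ell_\sigma$ are $C^1$ in $\theta$, with $|\nabla D_\sigma|^2\le16D_\sigma$ and $|\nabla\ell_\sigma|^2\le16k$. In particular, $\sqrt{D_\sigma}$ is $2$-Lipschitz.
\item[(ii)] For fixed $\theta$, the function $\sigma\mapsto D_\sigma(\theta)$ is convex and has minimum $0$. Moreover, $|\sigma|-D_\sigma(\theta)$ is bounded above, locally uniformly in $\theta$.
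\item[(iii)] The ce $\mu_0$ is well defined. For every $\sigma$, the measure $q=\mu_0*\gamma$ on $\R^d$ satisfies
\begin{equation}\label{e_repr}
q=p_\sigma\exp(\ell_\sigma-D_\sigma-c_\sigma),\qquad c_\sigma:=\ln\int e^{\ell_\sigma-D_\sigma}dp_\sigma\le16\kappa k .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) Locally uniformly in $\theta$, the function $U_\theta(x)-\frac14|x|^2$ is bounded below. Hence $F$ and $b$ are jointly continuous, $F$ is smooth in $\theta$, and $\nabla_\theta\ln F=2b$. Likewise $\nabla\ln Z_\sigma=2\bar b_\sigma$, where $\bar b_\sigma(\theta)$ is the barycenter of the measure proportional to $e^{\sigma\cdot y-U_\theta}$.

Apply Lemma~\ref{l_bary} to $U=U_\theta-\sigma\cdot y$. The barycenters of its sections are $b(\theta,y)$, whatever $\sigma$ is. The maximizer $y_\sigma(\theta)$ in the definition of $M_\sigma$ is unique and locally bounded, so it is continuous in $(\sigma,\theta)$. By the envelope theorem, $\ln M_\sigma$ is $C^1$ with gradient $2b(\theta,y_\sigma(\theta))$. Thus
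\[
\nabla D_\sigma=2\big(b(\theta,y_\sigma)-b(\theta,0)\big),\qquad\nabla\ell_\sigma=2\big(b(\theta,y_\sigma)-\bar b_\sigma\big).
\]
The two gradient bounds now follow from~\eqref{e_bary}.

(ii) We have $D_\sigma(\theta)=\max_y[\sigma\cdot y+\ln F(\theta,y)-\ln F(\theta,0)]$, which is convex in $\sigma$. It vanishes when $-\sigma$ is a supergradient of the concave function $\ln F(\theta,\cdot)$ at $0$. Testing with $y=\sigma/|\sigma|$ gives the last claim.

(iii) By the definitions, $e^{-|\theta|^2}F(\theta,0)$ is a constant multiple of $p_\sigma e^{\ell_\sigma-D_\sigma}$. By (i) and~\eqref{e_psigma}, the latter has integral at most $e^{16\kappa k}$. Since
\[
e^{-|\theta|^2}F(\theta,0)=\int e^{-H(z,0)}e^{-|\theta-(z,0)|^2}dz,
\]
Tonelli's theorem shows that $e^{-H(\cdot,0)}$ is integrable and that~\eqref{e_repr} holds.
\end{proof}

The rest of the argument consists of three propositions. The first gives a defective LSI for $q$. It also provides one field $\sigma_*$ for which $p_{\sigma_*}$ is close to $q$.

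\begin{proposition}\label{p_defective}
Every test function $f$ with $\int f\,dq=1$ satisfies
\begin{equation}\label{e_defective}
\Ent_qf\le4\kappa\int\frac{|\nabla f|^2}f\,dq+609\,\kappa k .
\end{equation}
Moreover, there is $\sigma_*\in\R^k$ with $c_{\sigma_*}\ge-593\,\kappa k$.
\end{proposition}

The second proposition removes the defect.

\begin{proposition}\label{p_tight}
The measure $q$ satisfies LSI$(\varrho_q)$ with $\varrho_q=\exp(-C\kappa(k+\ln\kappa))$.
\end{proposition}

The third undoes the smoothing.

\begin{proposition}\label{p_back}
If $q$ satisfies LSI$(\varrho_q)$, then $\mu_0$ satisfies LSI$\big((1+4/\varrho_q)^{-1}\big)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Under~\eqref{e_normal}, Propositions~\ref{p_tight} and~\ref{p_back} give a LSI for $\mu_0$ with constant $\exp(-C\kappa(k+\ln\kappa))$. Undoing the dilation multiplies this constant by $\max\{K,\varrho\}\ge\varrho$.
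\end{proof}

\section{Proof of Proposition~\ref{p_defective}}\label{s_defective}

By~\eqref{e_repr}, the density $q/p_\sigma$ varies slowly where $D_\sigma$ is small. We therefore attach to each $\theta$ a random field $\sigma$ with density
\[
w_\sigma(\theta)=\frac{e^{-D_\sigma(\theta)}}{\int_{\R^k}e^{-D_{\sigma'}(\theta)}d\sigma'} .
\]
By Lemma~\ref{l_repr}(ii) this is well defined, and Lemma~\ref{l_convex} applies in the variable $\sigma$. Together with Lemma~\ref{l_repr}(i) we obtain, for every $\theta$,
\begin{equation}\label{e_wbounds}
\int D_\sigma w_\sigma\,d\sigma\le k,\qquad\int|\nabla D_\sigma|^2w_\sigma\,d\sigma\le16k .
\end{equation}
We have $|\nabla e^{-D_\sigma}|\le4e^{-D_\sigma/2}$, which is integrable in $\sigma$ locally uniformly in $\theta$. So we may differentiate under the integral. Hence $w_\sigma$ is $C^1$ and
\[
\nabla\ln w_\sigma=-\nabla D_\sigma+v,\qquad v(\theta):=\int\nabla D_{\sigma'}(\theta)\,w_{\sigma'}(\theta)\,d\sigma' .
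\]

Let $\nu=fq$. Define $a(\sigma)=\int w_\sigma\,d\nu$ and the probability measures $\nu_\sigma=w_\sigma\nu/a(\sigma)$. Then $a$ is a probability density and $\nu=\int\nu_\sigma\,a(\sigma)\,d\sigma$.

\begin{lemma}\label{l_fisher}
It holds that $\int I(\nu_\sigma|p_\sigma)\,a(\sigma)\,d\sigma\le2I(\nu|q)+288k$.
\end{lemma}

\begin{proof}
By~\eqref{e_repr},
\[
\nabla\ln\frac{d\nu_\sigma}{dp_\sigma}=\nabla\ln f+\nabla\ell_\sigma-(2\nabla D_\sigma-v).
\]
Fix $\theta$. By~\eqref{e_wbounds},
\[
\int|2\nabla D_\sigma-v|^2w_\sigma\,d\sigma=4\int|\nabla D_\sigma|^2w_\sigma\,d\sigma-3|v|^2\le64k .
\]
Since $|\nabla\ell_\sigma|\le4\sqrt k$, it follows that
\[
\int\Big|\nabla\ln\frac{d\nu_\sigma}{dp_\sigma}\Big|^2w_\sigma\,d\sigma\le2|\nabla\ln f|^2+2\big(4\sqrt k+8\sqrt k\big)^2 .
\]
Integrate against $\nu$ and use $w_\sigma\nu=a(\sigma)\nu_\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_defective}]
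Put
\[
Q(\sigma)=2\kappa I(\nu_\sigma|p_\sigma)+\int D_\sigma\,d\nu_\sigma+16\kappa k .
\]
By Lemma~\ref{l_fisher} and~\eqref{e_wbounds},
\begin{equation}\label{e_Q}
\int Q(\sigma)a(\sigma)\,d\sigma\le4\kappa I(\nu|q)+593\,\kappa k .
\end{equation}
Let $\sigma$ be such that $Q(\sigma)<\infty$. The entropy inequality~\eqref{e_entineq} and~\eqref{e_psigma} show that $\ell_\sigma\in L^1(\nu_\sigma)$ and
\[
-\int\ell_\sigma\,d\nu_\sigma\le\Ent(\nu_\sigma|p_\sigma)+16\kappa k .
\]
Using~\eqref{e_repr} and then the LSI for $p_\sigma$, we get
\begin{equation}\label{e_piece}
0\le\Ent(\nu_\sigma|q)=\Ent(\nu_\sigma|p_\sigma)+\int(D_\sigma-\ell_\sigma)\,d\nu_\sigma+c_\sigma\le Q(\sigma)+c_\sigma .
\end{equation}
Relative entropy is convex, so $\Ent(\nu|q)\le\int\Ent(\nu_\sigma|q)\,a(\sigma)\,d\sigma$. Now~\eqref{e_defective} follows from~\eqref{e_Q}, \eqref{e_piece} and $c_\sigma\le16\kappa k$.

For the second claim take $f=1$. By~\eqref{e_Q} there is $\sigma_*$ with $Q(\sigma_*)\le593\,\kappa k$. Then~\eqref{e_piece} gives $c_{\sigma_*}\ge-Q(\sigma_*)$.
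\end{proof}

\section{Proof of Proposition~\ref{p_tight}}\label{s_tight}

We write $p,D,\ell,c_*$ for $p_\sigma,D_\sigma,\ell_\sigma,c_\sigma$ at $\sigma=\sigma_*$. Thus $q=p\,e^{\ell-D-c_*}$ and $|c_*|\le C\kappa k$. The plan is to transfer the Poincar\'e inequality from $p$ to $q$. We first bound the density ratio in both directions.

\begin{lemma}\label{l_ratio}
Let $\varepsilon=\frac1{128\kappa}$. Then
\[
\int\Big(\frac qp\Big)^2dp\le e^{C\kappa k},\qquad\int\Big(\frac pq\Big)^{1+\varepsilon}dq\le e^{C\kappa k}.
\]
\end{lemma}

\begin{proof}
By~\eqref{e_psigma} we have $\int e^{\lambda\ell}dp\le e^{16\lambda^2\kappa k}$ for all $\lambda\in\R$. Since $D\ge0$, this gives the first estimate.

For the second we have to bound $\bar r=\int\sqrt D\,dp$. By the Cauchy--Schwarz inequality, $e^{2c_*}\le\int e^{2\ell}dp\int e^{-2D}dp$. Hence $\int e^{-2D}dp\ge e^{-C\kappa k}$. On the other hand, $\sqrt D$ is $2$-Lipschitz, so~\eqref{e_psigma} gives
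\[
\int e^{-2D}dp\le e^{-\bar r^2/2}+p\big(\sqrt D\le\bar r/2\big)\le2e^{-\bar r^2/(64\kappa)} .
\]
It follows that $\bar r^2\le C\kappa^2k$. Integrating the tail bound $p(|\sqrt D-\bar r|\ge r)\le2e^{-r^2/(16\kappa)}$ yields $\int e^{(\sqrt D-\bar r)^2/(32\kappa)}dp\le3$. As $D\le2\bar r^2+2(\sqrt D-\bar r)^2$, we obtain
\[
\int e^{2\varepsilon D}dp\le3e^{4\varepsilon\bar r^2}\le e^{C\kappa k}.
\]
Finally,
\[
\int\Big(\frac pq\Big)^{1+\varepsilon}dq=e^{\varepsilon c_*}\int e^{\varepsilon D-\varepsilon\ell}dp\le e^{\varepsilon c_*}\Big(\int e^{2\varepsilon D}dp\int e^{-2\varepsilon\ell}dp\Big)^{1/2}\le e^{C\kappa k}.\qedhere
\]
\end{proof}

Because $\varepsilon$ is small, Lemma~\ref{l_ratio} is useful only for functions whose gradient has high integrability. We produce such functions with the semigroup of $q$, which gains integrability thanks to the defective LSI.

\begin{proof}[Proof of Proposition~\ref{p_tight}]
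Write $q=e^{-V}$, where $V(\theta)=|\theta|^2-\ln F(\theta,0)+\text{const}$. Let $\eta_\theta$ be the probability measure on $\{y=0\}$ with density proportional to $e^{-U_\theta}$. By the Bakry--\'Emery criterion it satisfies LSI$(1)$, so its covariance matrix is at most $1$. The Hessian of $\ln F(\cdot,0)$ is four times this matrix. Hence $V$ is smooth and $-2\le\Hess V\le2$.

Let $S_t$ be the semigroup generated by $\Delta-\nabla V\cdot\nabla$. Inequality~\eqref{e_defective} says that~\eqref{e_dlsi} holds with $A=16\kappa$ and $B=609\kappa k$. Set
\[
r=\frac{4(1+\varepsilon)}{\varepsilon},\qquad t=4\kappa\ln(r-1)\le C\kappa(1+\ln\kappa).
\]
Let $g\in C_c^\infty(\R^d)$ and $u=S_tg$. By parts (i) and (ii) of Theorem~\ref{a_semigroup},
\begin{equation}\label{e_grad}
\|\nabla u\|_{L^r(q)}\le e^{2t}\big\|S_t|\nabla g|\big\|_{L^r(q)}\le e^{2t+B/2}\|\nabla g\|_{L^2(q)} .
\end{equation}
H\"older's inequality and Lemma~\ref{l_ratio} give
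\[
\int|\nabla u|^4dp\le\Big\|\frac pq\Big\|_{L^{1+\varepsilon}(q)}\|\nabla u\|_{L^r(q)}^4\le e^{C\kappa k}\|\nabla u\|_{L^r(q)}^4 .
\]
The measure $p$ satisfies the Poincar\'e inequality with $C_P=2\kappa$. So by Lemma~\ref{l_ratio}, Lemma~\ref{l_L4} and~\eqref{e_grad},
\[
\var_qu\le\Big\|\frac qp\Big\|_{L^2(p)}\Big\|u-\int u\,dp\Big\|_{L^4(p)}^2\le e^{C\kappa k}\|\nabla u\|_{L^4(p)}^2\le e^{C\kappa k+4t}\int|\nabla g|^2dq .
\]
The Dirichlet energy decreases along the semigroup, so
\[
\var_qg-\var_qu=2\int_0^t\int|\nabla S_sg|^2dq\,ds\le2t\int|\nabla g|^2dq .
\]
Adding the last two estimates shows that $q$ satisfies the Poincar\'e inequality with constant $\exp(C\kappa(k+\ln\kappa))$. Theorem~\ref{a_semigroup}(iii) completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{p_back}}\label{s_back}

This is the usual two-scale argument (cf.~\cite{GOVW09,BB19}). Let $X$ have law $\mu_0$, and let $\Theta=X+G$ with an independent $G$ of law $\gamma$. Then $\Theta$ has law $q$, and the law of $X$ given $\Theta=\theta$ is the measure $\eta_\theta$ from Section~\ref{s_tight}. For a test function $f$ on $\{y=0\}$, put $\bar f(\theta)=\int f\,d\eta_\theta$. Then
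\[
\Ent_{\mu_0}f=\int\Ent_{\eta_\theta}f\;q(d\theta)+\Ent_q\bar f .
\]
Since $\eta_\theta$ satisfies LSI$(1)$, the first term is at most $\frac12\int|\nabla f|^2/f\,d\mu_0$.

For the second term, note that $\nabla\bar f=2\cov_{\eta_\theta}(f,x)$. By Herbst's estimate, Lemma~\ref{l_cov} applies to $\eta_\theta$ with $\chi=1$. Therefore
\[
\frac{|\nabla\bar f|^2}{\bar f}\le8\Ent_{\eta_\theta}f\le4\int\frac{|\nabla f|^2}f\,d\eta_\theta .
\]
The LSI for $q$ now bounds the second term by $\frac2{\varrho_q}\int|\nabla f|^2/f\,d\mu_0$. \qed

\section{Proofs of the applications}\label{s_applications}

\begin{proof}[Proof of Corollary~\ref{c_cov}]
We have $\mu^\sigma=\mu_{0,h}$ with $h=P^{T}\sigma$. By Theorem~\ref{a_localization}, all these measures satisfy LSI$(\varrho)$ with $\varrho^{-1}=\chi e^{1+K\chi}$. Now apply Theorem~\ref{t_main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_phi4}]
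We have $\Hess H\ge-|a|$. We use the correlation inequality of Ding, Song and Sun~\cite{DSS}, in the form stated for $\varphi^4$ models in~\cite[Section~2]{BD24}. It says that for the Gibbs measure of~\eqref{e_phi4}, with any $a$ and any external field, $\cov(X_i,X_j)$ lies between $0$ and the zero-field value of $\E[X_iX_j]$. By the second Griffiths inequality, the latter is nonincreasing in $a$.

The measure $\mu_{t,h}$ is such a Gibbs measure, with $a$ replaced by $a+t$. So its covariance matrix has absolute row sums at most $\chi_\Lambda$, and Corollary~\ref{c_cov} applies. The same monotonicity shows that $\sup_\Lambda\chi_\Lambda<\infty$ for all $a>a_c(g)$.
\end{proof}

Theorem~\ref{t_1d} rests on the following correlation estimate.

\begin{proposition}\label{p_cov1d}
Let $H$ be given by~\eqref{e_H1d} and satisfy (H1) and (H3). Then the probability measure $\mu\propto e^{-H}$ is well defined, and
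\[
\max_i\sum_j\|\cov_\mu(X_i,X_j)\|\le\chi,
\]
where $\chi<\infty$ depends only on $n,J,\delta$ and $b_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t_1d}]
By (H1) and (H2), $\Hess H\ge-(K_0+2J_*)$. Adding $\frac t2|x|^2-h\cdot x$ to $H$, with $t\ge0$, preserves (H1) and (H3) with the same constants. So by Proposition~\ref{p_cov1d}, every $\mu_{t,h}$ has covariance matrix at most $\chi$. The claim for the gce follows from Theorem~\ref{a_localization}, and the claim for the ce from Corollary~\ref{c_cov}.
\end{proof}

\subsection{Proof of Proposition~\ref{p_cov1d}}

As in~\cite{Zeg96,MN14}, we double the variables. Let $X,X'$ be independent with law $\mu$, and let $\xi=X-X'$. We need two lemmas. The first is a joint moment estimate.

\begin{lemma}\label{l_moments}
The measure $\mu$ is well defined. With $A_0=2(2n+b_0)/\delta$, all numbers $\lambda_i\in[0,\delta/8]$ satisfy
\[
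\E\exp\Big(\sum_i\lambda_i|\xi_i|^2\Big)\le\exp\Big(A_0\sum_i\lambda_i\Big).
\]
\end{lemma}

\begin{proof}
Let $x,x'$ be arbitrary and write $\xi=x-x'$. Changing first the $i$-th spin and then the others, we get from (H3) and (H1) that
\begin{equation}\label{e_dissip}
\big(\nabla_iH(x)-\nabla_iH(x')\big)\cdot\xi_i\ge\delta|\xi_i|^2-b_0+\sum_{j\ne i}J_{ij}\big(|\xi_i|^2-|\xi_i||\xi_j|\big).
\end{equation}
Summing over $i$ gives $(\nabla H(x)-\nabla H(x'))\cdot\xi\ge\delta|\xi|^2-Nb_0$. Taking $x'=0$ and integrating along rays, we find $H(x)\ge\frac\delta2|x|^2-C_H(1+|x|)$ for some $C_H<\infty$. So $\mu$ is well defined. Moreover, $\Phi=\exp(\sum_i\lambda_i|\xi_i|^2)$ times any polynomial is integrable.

Let $u_i=\E[\Phi|\xi_i|^2]/\E\Phi$, and choose $i$ with $u_i$ maximal. Integration by parts with respect to $\nabla_{x_i}-\nabla_{x_i'}$ reads
\[
\E\big[\Phi\,\xi_i\cdot(\nabla_iH(X)-\nabla_iH(X'))\big]=\E\big[\Phi\,(2n+4\lambda_i|\xi_i|^2)\big].
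\]
We use this identity with a cutoff, insert~\eqref{e_dissip} on the left, and then remove the cutoff by dominated convergence. Since $\E[\Phi|\xi_i||\xi_j|]/\E\Phi\le\sqrt{u_iu_j}\le u_i$, the result is $\delta u_i-b_0\le2n+4\lambda_iu_i$. Hence $\max_ju_j\le A_0$.

The same bound holds with $s\lambda_i$ in place of $\lambda_i$, for $0\le s\le1$. Thus $\frac d{ds}\ln\E\Phi^s\le A_0\sum_i\lambda_i$. Integrate in $s$.
\end{proof}

The second lemma bounds correlations by a percolation probability. It uses the Edwards--Sokal coupling~\cite{ES88} for the doubled system. For Ising spins in a field, this idea appears in~\cite{ChMR98}. Given $\xi$, let $\mathbb P_\xi$ be the independent bond percolation on the complete graph over $[N]$ in which $\{i,j\}$ is open with probability $1-\exp(-J_{ij}|\xi_i||\xi_j|)$.

\begin{lemma}\label{l_perc}
For all $i,j\in[N]$,
\[
\|\cov_\mu(X_i,X_j)\|\le\frac12\,\E\big[|\xi_i||\xi_j|\,\mathbb P_\xi(i\leftrightarrow j)\big].
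\]
\end{lemma}

\begin{proof}
For $\epsilon\in\{\pm1\}^N$, let $T_\epsilon$ exchange $x_i$ and $x_i'$ at the sites where $\epsilon_i=-1$. These maps form a group and preserve Lebesgue measure. The total energy $H(x)+H(x')$, evaluated at $T_\epsilon(x,x')$, equals $-\sum_{i<j}\beta_{ij}\epsilon_i\epsilon_j$ plus a term that does not depend on $\epsilon$. Here
\[
2\beta_{ij}=W_{ij}(x_i,x_j')+W_{ij}(x_i',x_j)-W_{ij}(x_i,x_j)-W_{ij}(x_i',x_j'),
\]
so that $2|\beta_{ij}|\le J_{ij}|\xi_i||\xi_j|$ by (H1).

Given $(X,X')$, draw $\epsilon$ from the zero-field Ising measure $\langle\cdot\rangle$ with couplings $\beta_{ij}$. This resamples the pair from its conditional law on its orbit, so $T_\epsilon(X,X')$ has the same law as $(X,X')$. Since $T_\epsilon$ multiplies $\xi_i$ by $\epsilon_i$,
\[
\cov_\mu(X_i,X_j)=\tfrac12\E[\xi_i\otimes\xi_j]=\tfrac12\E\big[\xi_i\otimes\xi_j\,\langle\epsilon_i\epsilon_j\rangle\big].
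\]
Given $\epsilon$, open each bond $\{u,v\}$ with $\beta_{uv}\epsilon_u\epsilon_v>0$ independently with probability $1-e^{-2|\beta_{uv}|}$, and keep the other bonds closed. Given the bonds, $\epsilon$ is uniform on the configurations that satisfy all open bonds. So its conditional law is invariant under flipping an open cluster. Hence $|\langle\epsilon_i\epsilon_j\rangle|$ is at most the probability that $i$ and $j$ are connected. For every $\epsilon$, the open bonds are stochastically dominated by $\mathbb P_\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_cov1d}]
Fix an integer $R\ge1$, to be chosen at the end. Call a bond $\{u,v\}$ \emph{short} if $|u-v|\le R$, and \emph{long} otherwise. Call the points of $R\mathbb Z+\frac12$ \emph{markers}. A short bond passes over at most one marker. A marker $g$ is \emph{bridged} if an open short bond passes over it. Under $\mathbb P_\xi$ these events are independent of each other and of the long bonds. They have probabilities $1-e^{-\mathcal E_g}$, where
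\[
\mathcal E_g=\sum_{u<g<v,\ v-u\le R}J_{uv}|\xi_u||\xi_v| .
\]

\emph{Step 1: Chains.} A \emph{chain} is a sequence of sites $(u_0,v_0,\dots,u_l,v_l)$, $l\ge0$, with two properties. The real intervals with endpoints $u_s,v_s$ are pairwise disjoint, and $|v_{s-1}-u_s|>R$ for $1\le s\le l$. Let $\mathcal S$ be the set of markers in these intervals. Then
\begin{equation}\label{e_S}
|\mathcal S|\ge\sum_{s=0}^l\Big(\frac{|u_s-v_s|}R-1\Big).
\end{equation}

The unbridged markers cut $[N]$ into pieces, and no open short bond leaves its piece. If $i\leftrightarrow j$, there is thus a sequence of distinct pieces, leading from that of $i$ to that of $j$, in which consecutive pieces are joined by an open long bond. This yields a chain with $u_0=i$ and $v_l=j$ such that all markers in $\mathcal S$ are bridged and the $l$ distinct bonds $\{v_{s-1},u_s\}$ are open. By a union bound and Lemma~\ref{l_perc},
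\begin{equation}\label{e_union}
\sum_j\|\cov_\mu(X_i,X_j)\|\le\frac12\sum_{\text{chains},\ u_0=i}\ \prod_{s=1}^lJ(|v_{s-1}-u_s|)\;\E\bigg[\prod_{s=0}^l|\xi_{u_s}||\xi_{v_s}|\prod_{g\in\mathcal S}\big(1-e^{-\mathcal E_g}\big)\bigg].
\end{equation}

\emph{Step 2: The weight of a chain.} Let $\lambda=\delta/16$. Choose $\alpha\in(0,1]$ with $\alpha J_*\le\delta/16$ and $\ln(1/\alpha)\ge A_0J_*+1$. We use the elementary inequalities
\[
|\xi_u||\xi_v|\le\frac1\lambda e^{\frac\lambda2(|\xi_u|^2+|\xi_v|^2)},\qquad1-e^{-\mathcal E}\le\alpha^\alpha e^{\alpha\mathcal E}.
\]
The second holds because $\max_{0\le z\le1}(1-z)z^\alpha=\alpha^\alpha(1+\alpha)^{-1-\alpha}$.

Bounding $|\xi_u||\xi_v|$ by $\frac12(|\xi_u|^2+|\xi_v|^2)$ gives $\sum_{g\in\mathcal S}\mathcal E_g\le\sum_u\omega_u|\xi_u|^2$ with weights that satisfy
\[
0\le\omega_u\le\frac12\sum_{v\ne u}J_{uv}\le J_*,\qquad\sum_u\omega_u\le J_*|\mathcal S| .
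\]
The first bound holds because each short bond occurs for at most one marker. The second holds because at most $r$ bonds of length $r$ pass over a given marker.

Since the intervals of a chain are disjoint, each $|\xi_u|^2$ receives a total coefficient of at most $\lambda+\alpha J_*\le\delta/8$. Lemma~\ref{l_moments} therefore bounds the expectation in~\eqref{e_union} by
\[
\Big(\frac{e^{A_0\lambda}}\lambda\Big)^{l+1}\exp\big(\alpha|\mathcal S|(\ln\alpha+A_0J_*)\big)\le\Big(\frac{e^{A_0\lambda}}\lambda\Big)^{l+1}e^{-\alpha|\mathcal S|}.
\]

\emph{Step 3: Summation.} Insert~\eqref{e_S}, drop the disjointness condition, and sum over $v_l,u_l,\dots,v_0$ in this order. We have
\[
\sum_{v\in\mathbb Z}e^{\alpha-\alpha|u-v|/R}\le\frac{3eR}\alpha,\qquad\sum_{u:\,|u-v|>R}J(|u-v|)\le\tau_R:=2\sum_{r>R}J(r).
\]
With $A_1=3e^{1+A_0\lambda}/(\alpha\lambda)$, which does not depend on $R$, we arrive at
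\[
\sum_j\|\cov_\mu(X_i,X_j)\|\le\frac12A_1R\sum_{l\ge0}(A_1R\tau_R)^l .
\]
By (H1), $R\tau_R\le2\sum_{r>R}rJ(r)\to0$ as $R\to\infty$. Choose $R$ with $A_1R\tau_R\le\frac12$. Then the claim holds with $\chi=A_1R$.
\end{proof}

\section{Proof of Proposition~\ref{p_examples}}\label{s_examples}

The LSI constant is at most the spectral gap, so it suffices to bound the latter.

(a) Let $d=k+1$ and $H(x)=\sum_i\psi(x_i)$ with $\psi(z)=\frac12z^2+2\cos z$. Let $\ker P$ be the diagonal line. Then $\Hess H\ge-1$, and by Theorem~\ref{a_basic} every $\mu^\sigma$ satisfies LSI$(e^{-4})$. Under $\mu_0$, the common value $T$ of the coordinates has density proportional to $e^{-d\psi}$. The function $\psi$ is even, with $\psi\ge1.7$ on $[-\frac12,\frac12]$ and $\psi\le1.3$ on $[\frac32,2]$. Hence $\mu_0(|T|\le\frac12)\le e^{-0.4d}$. The function $\max\{-1,\min\{1,2T\}\}$ then has variance at least $\frac12$ and Dirichlet energy at most $4e^{-0.4d}$.

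(b) Let $d=2$ and $P(z,y)=y$. Let $\omega$ be normalized arc length on the square $\{|z|+|y|=1\}$. For $0<\varepsilon\le1$, let $e^{-H}$ be the convolution of $\omega$ with the centered Gaussian of covariance $\varepsilon^2$. Then $\Hess H=\varepsilon^{-2}-\varepsilon^{-4}\Sigma$, where $\Sigma$ is the covariance matrix of a measure supported in the unit disc. So we may take $K=\varepsilon^{-4}$.

The gce $\mu^\sigma$ is the convolution of $\omega^\sigma\propto e^{\sigma y}\omega$ with a shifted Gaussian of covariance $\varepsilon^2$. The measure $\omega^\sigma$ is a $\sqrt2$-Lipschitz image of the probability measure proportional to $e^{-|\sigma||s|}ds$ on $[-2,2]$. The latter satisfies LSI$(e^{-2})$, as one sees by multiplying by $e^{-s^2/2}$ and using Theorem~\ref{a_basic}(i) and (ii). Thus $\mu^\sigma$ satisfies LSI$(\frac1{16})$, because $2e^2+1\le16$.

The ce $\mu_0$ has a symmetric density proportional to $\int e^{-|(z,0)-a|^2/(2\varepsilon^2)}\omega(da)$. This function has integral at least $c\varepsilon^2$. For $|z|\le\frac14$ it is at most $e^{-1/(8\varepsilon^2)}$. Testing with $\max\{-1,\min\{1,4z\}\}$ shows that, for small $\varepsilon$, the spectral gap is at most $C\varepsilon^{-2}e^{-1/(8\varepsilon^2)}\le Ce^{-c\sqrt K}$. \qed

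\appendix
\section{Known inequalities and criteria for the LSI}\label{s_appendix}

We use the entropy inequality
\begin{equation}\label{e_entineq}
\int u\,d\nu\le\Ent(\nu|\mu)+\ln\int e^u\,d\mu .
\end{equation}
We also use the Pr\'ekopa--Leindler inequality~\cite{Pre73}: if nonnegative measurable functions satisfy $f_1(z)f_2(z')\le f_3(\frac{z+z'}2)^2$ for all $z,z'$, then $\int f_1\int f_2\le(\int f_3)^2$. The next two theorems can be found in~\cite[Chapters 3--5]{BGL14}.

\begin{theorem}\label{a_basic}
\leavevmode
\begin{itemize}
\item[(i)] (Bakry--\'Emery) If $V-\frac\varrho2|x|^2$ is convex on a convex set, then the probability measure proportional to $e^{-V}$ on that set satisfies LSI$(\varrho)$.
\item[(ii)] (Holley--Stroock) If $\mu$ satisfies LSI$(\varrho)$, then $\frac1Ze^{-u}\mu$ satisfies LSI$(\varrho\,e^{\inf u-\sup u})$.
\item[(iii)] If $\mu_1,\mu_2$ satisfy LSI$(\varrho_1)$ and LSI$(\varrho_2)$, then $\mu_1\otimes\mu_2$ satisfies LSI$(\min\{\varrho_1,\varrho_2\})$, and $\mu_1*\mu_2$ satisfies LSI$((\varrho_1^{-1}+\varrho_2^{-1})^{-1})$. An $L$-Lipschitz image of $\mu_1$ satisfies LSI$(\varrho_1/L^2)$.
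\item[(iv)] LSI$(\varrho)$ implies the Poincar\'e inequality $\var_\mu u\le\varrho^{-1}\int|\nabla u|^2d\mu$. It also implies Herbst's estimate $\ln\int e^u d\mu\le\int u\,d\mu+L^2/(2\varrho)$ for $L$-Lipschitz $u$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{a_semigroup}
Let $q=e^{-V}$ be a probability measure on $\R^d$, with $V$ smooth and $\Hess V\ge-K$. Let $S_t$ be the semigroup generated by $\Delta-\nabla V\cdot\nabla$.
\begin{itemize}
\item[(i)] (Bakry) For $g\in C_c^\infty$ it holds that $|\nabla S_tg|\le e^{Kt}S_t|\nabla g|$.
\end{itemize}
Assume in addition the defective LSI
\begin{equation}\label{e_dlsi}
\Ent_q(g^2)\le A\int|\nabla g|^2dq+B\int g^2dq\qquad\text{for all }g\in C_c^\infty .
\end{equation}
\begin{itemize}
\item[(ii)] (Gross~\cite{Gro75}) For $r\ge2$ and $t=\frac A4\ln(r-1)$ it holds that $\|S_th\|_{L^r(q)}\le e^{B/2}\|h\|_{L^2(q)}$.
\item[(iii)] (Rothaus~\cite{Rot85}) If also $\var_qg\le C_P\int|\nabla g|^2dq$ for all $g\in C_c^\infty$, then
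\[
\Ent_q(g^2)\le\big(A+(B+2)C_P\big)\int|\nabla g|^2dq .
\]
\end{itemize}
\end{theorem}

The last criterion is a form of the localization criterion of Chen and Eldan~\cite{CE22} and of the multiscale criterion of Bauerschmidt and Bodineau~\cite{BB21}. We recall the argument in order to record the constant.

\begin{theorem}\label{a_localization}
Under the assumptions of Corollary~\ref{c_cov}, every $\mu_{0,h}$ satisfies LSI$(\varrho)$ with $\varrho^{-1}=\chi e^{1+K\chi}$.
\end{theorem}

\begin{proof}
Let $X$ have law $\mu=\mu_{0,h}$, and let $B_t$ be an independent Brownian motion. Put $Y_t=tX+B_t$. The law of $X$ given $(Y_s)_{s\le t}$ is $\mu_t=\mu_{t,h+Y_t}$; this is Eldan's stochastic localization~\cite{Eld13}. For a test function $f$, the martingale $f_t=\int f\,d\mu_t$ satisfies $df_t=\cov_{\mu_t}(f,x)\cdot dW_t$ with a Brownian motion $W$. By It\^o's formula, $E(t)=\E\Ent_{\mu_t}f$ satisfies
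\[
E'(t)=-\frac12\,\E\frac{|\cov_{\mu_t}(f,x)|^2}{f_t}.
\]
The Hessian of the log-Laplace transform of $\mu_t$ is the covariance matrix of a measure of the form~\eqref{e_muth}, so it is at most $\chi$. Lemma~\ref{l_cov} therefore gives $E'\ge-\chi E$. At time $T=K+1/\chi$, the measure $\mu_T$ satisfies LSI$(1/\chi)$ by the Bakry--\'Emery criterion. Since $\E\mu_T=\mu$,
\[
\Ent_\mu f=E(0)\le e^{\chi T}E(T)\le\frac\chi2e^{1+K\chi}\int\frac{|\nabla f|^2}f\,d\mu .\qedhere
\]
\end{proof}

\end{document}
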